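\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ef}{\mathbf{E}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fs}{\mathbb{F}_p^{\times}}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\widehat{\ph_a}}
\newcommand{\ep}{\varepsilon}

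\begin{document}

\title[Asymptotics for the maximum of partial sums]{An asymptotic formula for the distribution of the maximum of partial sums of trace functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain an asymptotic formula for the proportion of Kloosterman sums modulo $p$ having a partial sum larger than $V\sqrt p$. It holds as soon as $V$ and $(2/\pi)\log\log p-V$ tend to infinity. Earlier work of Autissier, Bonolis and Lamzouri, and of Lebreton, estimated the logarithm of this proportion in a shorter range. Our result applies to families of periodic functions whose Fourier transforms are real, bounded and approximately independent. It needs no hypothesis on short sums, and its range is optimal in this class. For complex valued Fourier transforms, where even the exponent in the double exponential decay was unknown, we obtain an asymptotic formula for the logarithm of the distribution function.
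\end{abstract}

\maketitle

\section{Introduction}

Given an integer $m\ge2$ and an $m$-periodic function $\ph:\mathbb Z\to\mathbb C$, put
$$\M(\ph):=\max_{0\le x<m}\Big|\sum_{0\le n\le x}\ph(n)\Big|,\qquad
\widehat\ph(h):=\frac1{\sqrt m}\sum_{n \bmod m}\ph(n)e_m(hn),$$
where $e(z)=\exp(2\pi iz)$ and $e_m(z)=e(z/m)$. When $\widehat\ph$ is bounded, the P\'olya--Vinogradov inequality gives $\M(\ph)\ll\sqrt m\log m$. In natural families $\F=\{\ph_a\}_{a\in\Omega_m}$ most members do much better, and one would like to understand
$$\Phi_\F(V):=\frac1{|\Omega_m|}\big|\{a\in\Omega_m:\M(\ph_a)>V\sqrt m\}\big|.$$
For Dirichlet characters, precise estimates are due to Bober, Goldmakher, Granville and Koukoulopoulos \cite{BGGK}.

Let $p$ be prime. We write $\Phi_{\rm Kl}$ for the distribution function of the Kloosterman family $e_p(an+b\overline n)$, with $a,b\in\Fs$, and $\Phi_{\rm Bi}$ for that of the Birch family $e_p(n^3+an)$, with $a\in\Fs$. Kowalski and Sawin \cite{KS} found the limiting distribution as $p\to\infty$, and large values were studied by Lamzouri \cite{La} and Bonolis \cite{Bo}. Autissier, Bonolis and Lamzouri \cite{ABL} then proved that both functions equal $\exp(-\exp(\frac\pi2V+O(1)))$ for
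\begin{equation}\label{OldRange}
C\le V\le \frac2\pi(\log\log p-2\log\log\log p)-C.
\end{equation}
Recently Lebreton \cite{Le} sharpened this, in the same range, to
\begin{equation}\label{Leb}
\exp\big(-A_0e^{\pi V/2}(1+O(1/V))\big),
\end{equation}
where $A_0$ is the constant \eqref{A0} below for the Sato--Tate law. Both papers treat general families. In the case of trace functions they require a bound for sums of length about $\sqrt p$, which is stated as open in \cite{Le} for Kloosterman sums with $b$ fixed.

The estimate \eqref{Leb} determines $\Phi_{\rm Kl}(V)$ up to a factor that is doubly exponential in $V$. In this paper we determine it up to a factor $1+o(1)$, in a longer range.

\begin{cor}\label{CorKl}
Suppose that $V\to\infty$ and $\frac2\pi\log\log p-V\to\infty$. Then
$$\Phi_{\rm Kl}(V)\sim\frac{64}{\pi^{5/2}A_0^2}\,V^{3/2}\exp\Big(-A_0\,e^{\frac\pi2\sqrt{V^2-1}}-\pi V\Big).$$
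The same formula holds for $\Phi_{\rm Bi}(V)$, and for $\{e_p(an+b\overline n)\}_{a\in\Fs}$ uniformly in $b\in\Fs$.
\end{cor}

The formula is false for $V\ge\frac2\pi\log\log p+C$ with $C$ large, since its right hand side is then positive and smaller than $p^{-3}$.

\subsection{General results for $m$-periodic functions}
Let $\X$ be a bounded, non-constant, complex random variable with $\ex(\X)=0$. Let $\D$ be the convex hull of its support, and put $D=\max_{x\in\D}|x|$ and $\hh(w)=\max_{x\in\D}\re(wx)$. We suppose throughout that for some $A>0$,
\begin{equation}\label{Edge}
\pr\big(\re(w\X)>\hh(w)-\ep\big)\gg\ep^A\qquad(|w|=1,\ 0<\ep\le1).
\end{equation}
Let $\X(h)$, $h\in\mathbb Z$, be independent copies of $\X$. Fix $\eta>0$ and $C_1>1$, and let $1\le K\le\log m$.

\smallskip
\noindent\textbf{Assumption S. Support.} All the values $\ta(h)$ lie in $\D$.

\smallskip
\noindent\textbf{Assumption M$(K)$. Moments up to order $K$.} For $0\le j\le k\le K$ and all integers $h_1,\dots,h_k\in(-m/2,m/2]$,
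$$\bigg|\frac1{|\Omega_m|}\sum_{a\in\Omega_m}\prod_{i\le j}\ta(h_i)\prod_{i>j}\overline{\ta(h_i)}
-\ex\Big(\prod_{i\le j}\X(h_i)\prod_{i>j}\overline{\X(h_i)}\Big)\bigg|\le\frac{C_1^k}{m^\eta}.$$
We speak of \textbf{Assumption M$^*(K)$} when this is required only for non-zero $h_i$.

\smallskip
Unless indicated otherwise, constants and rates of convergence depend only on $\X$, $\eta$ and $C_1$. Put $L(w)=\log\ex\,e^{\re(w\X)}$. Suppose first that $\X$ is real, so that $\D$ is an interval, and let $2N$ be its length. Define
\begin{equation}\label{A0}
A_0=\frac N2\exp\Big(-\gamma-1-\frac I{2N}\Big),\qquad
I=\int_0^\infty\frac{L(y)+L(-y)-2Ny\one_{y\ge1}}{y^2}\,dy,
\end{equation}
where $\gamma$ is Euler's constant. The function $\Lambda(s)=\sum_{h\in\mathbb Z\text{ odd}}L(s/\pi h)$ is strictly convex, and $\Lambda'(s)\to\infty$ as $s\to\infty$. For large $V$ we define $W$, $s$ and $\Nc(V)$ by
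\begin{equation}\label{DefN}
W=\sqrt{V^2-D^2/4},\qquad\Lambda'(s)=W,\qquad
\Nc(V)=\frac{e^{\Lambda(s)}}{\sqrt{2Ns}}\;\ex\Big(e^{-s\sqrt{V^2-\X^2/4}}\Big).
\end{equation}

\begin{thm}\label{Main}
Let $\X$ be real, and let $\F$ satisfy Assumption S.
\begin{itemize}
\item[A.] Under Assumption M$^*(K)$, there is a constant $B$ such that
$$\Phi_\F(V)=\exp\big(-A_0e^{\pi V/N}(1+O(1/V))\big)\quad\text{for }B\le V\le\frac N\pi\log K-B.$$
\item[B.] Under Assumption M$(K)$, if $V\to\infty$ and $\frac N\pi\log K-V\to\infty$, then
\begin{equation}\label{Reflect}
\Phi_\F(V)\sim4\,\Nc(V)\sim\frac2{|\Omega_m|}\Big|\Big\{a\in\Omega_m:\Big|\sum_{0\le n\le m/2}\ph_a(n)\Big|>V\sqrt m\Big\}\Big|.
\end{equation}
\item[C.] If $\X$ is symmetric and $\ex\,e^{y\X}\sim c_0y^{-\nu}e^{Ny}$ as $y\to\infty$, then as $V\to\infty$,
$$\Nc(V)\sim\frac{2c_0}{\sqrt{2\pi\Xi}}\Big(\frac{8V}{\pi\Xi}\Big)^\nu e^{-\Xi},
\quad\text{where }\Xi=A_0\exp\Big(\frac\pi N\sqrt{V^2-N^2/4}\Big).$$
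\end{itemize}
\end{thm}

\begin{rem}
Assumptions 2 and 3 of \cite{ABL} are our Assumptions S and M$^*(K)$, with $\X$ real and symmetric, $\eta\ge1/2$ and $K=\log m/\log\log m$. So part A contains \cite[Theorem 1.2]{ABL} and \cite[Theorem 1.1]{Le}, and extends their range. It shows that Assumptions 1 and 4 of \cite{ABL}, the tightness assumption of \cite{Le} and the symmetry of $\X$ can be dropped, and that any $\eta>0$ suffices. For trace functions we may take $K=\log m$. The factor $2$ in \eqref{Reflect} is that of the reflection principle for Brownian motion.
\end{rem}

If the support of $\X$ lies on a line, a rotation makes $\X$ real. In the remaining case the upper and lower bounds of \cite[Section 1.2]{ABL} have different exponents. We show that the correct exponent is given by
\begin{equation}\label{Kappa}
\kappa=\max_{|w|=1}\kappa(w),\qquad\kappa(w)=\frac1{\pi^2}\int_0^{2\pi}|\sin\psi|\,\hh(we^{i\psi})\,d\psi.
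\end{equation}
Note that $\kappa=N/\pi$ when $\X$ is real.

\begin{thm}\label{Complex}
Suppose that $\D$ has non-empty interior, and that $\F$ satisfies Assumptions S and M$(K)$. There is a constant $B$ such that, if $V\to\infty$ and $V\le\kappa\log K-B$, then
$$\Phi_\F(V)=\exp\big(-(A_\X+o(1))e^{V/\kappa}\big).$$
The constant $A_\X>0$ depends only on $\X$, and is defined in \eqref{AX}.
\end{thm}

Neither range in Theorem \ref{Main} can be enlarged.

\begin{pro}\label{Sharp}
Let $\X$ be uniform on $\{-1,1\}$, so that $N=1$.
\begin{itemize}
\item[A.] Fix an integer $T\ge1$. For all large integers $K\le\log m$, there is a family satisfying Assumptions S and M$(K)$, with no error term, such that
$\Phi_\F(\frac1\pi\log(TK))\ge\frac14(2eT)^{-K}$.
\item[B.] Fix $\eta>0$ and any large $B$. There are families satisfying Assumptions S and M$(\log m)$ such that, for $V=\frac1\pi\log\log m-B$, the ratio $\Phi_\F(V)/4\Nc(V)$ has a limit greater than $1$ as $m\to\infty$.
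\end{itemize}
\end{pro}

In part A, the estimate $\exp(-\exp(\pi V+O(1)))$ would give $\Phi_\F\le e^{-cTK}$, which is false for large $T$. For Kloosterman sums themselves, we do not settle the window $V=\frac2\pi\log\log p+O(1)$, nor the expected bound $\M(\ph_a)\ll\sqrt p\log\log p$ for every $a$.

\subsection{Families of $\ell$-adic trace functions}
For $n\in\Fs$ let
$$\Kl_r(n;p)=\frac{(-1)^{r-1}}{p^{(r-1)/2}}\sum_{y_1\cdots y_r=n}e_p(y_1+\dots+y_r).$$
Below, $p$ is a large prime, $a$ runs over $\Fs$, and $b\in\Fs$ is either fixed or runs over $\Fs$. Functions of $\overline n$ are taken to be $0$ at $n=0$. We start with the families considered in \cite{ABL}.

\begin{cor}\label{CorSp}
Let $N\ge2$ be even, and let $\ph_a(n)$ be one of
$$e_p(an+g(n)),\qquad e_p\big(an+(b\overline n)^{N-1}\big),\qquad\Kl_{N-1}(b\overline n;p)e_p(an),$$
where $g\in\mathbb Z[t]$ is a fixed odd polynomial of degree $N+1$. Then all the conclusions of Theorem \ref{Main} hold with $K=\log p$ and $\nu=N(N+1)/4$, where $\X$ is the trace of a Haar distributed matrix in $\mathrm{USp}_N$.
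\end{cor}

\begin{cor}\label{CorSL}
Let $N\ge3$ be odd and $\ph_a(n)=\Kl_{N-1}(b\overline n;p)e_p(an)$. Then the conclusion of Theorem \ref{Complex} holds with $K=\log p$ and
$$\kappa=\frac{2N}{\pi^2}\cos^2\frac\pi{2N}+\frac1\pi\cot\frac\pi{2N}.$$
\end{cor}

For $N=3$ this gives $\kappa=1.007\ldots$, whereas the bounds of \cite{ABL} correspond to $0.716\ldots$ and $1.215\ldots$.

The paper is organized as follows. Section \ref{SecKey} states the main tools and deduces part A of Theorem \ref{Main}. These tools are proved in Sections \ref{SecHigh}, \ref{SecComp} and \ref{SecModel}, the last of which also contains part C. Part B is proved in Section \ref{SecAsymp}, Theorem \ref{Complex} in Section \ref{SecComplex}, Proposition \ref{Sharp} in Section \ref{SecSharp}, and the corollaries in Section \ref{SecTrace}.

\section{The main tools: Proof of part A of Theorem \ref{Main}}\label{SecKey}

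Put $\xi_h=\ta(-h)$, and let $\Pf$ and $\Ef$ refer to the uniform measure on $\Omega_m$. We use $\pr$ and $\ex$ for \emph{the model}, in which the $\xi_h$ are independent copies of $\X$. The letters $c$ and $C$ denote positive constants which may change from line to line. By \eqref{Edge},
\begin{equation}\label{LBound}
0\le\hh(w)-L(w)\ll\log(2+|w|).
\end{equation}
Let $s$ be a large parameter; it will be of size $e^{V/\kappa}$. The letter $H$ always denotes a power of $2$, and $H^*$ is the one lying in $[s^8,2s^8)$. Define
$$S(\alpha)=R(\alpha)+iY(\alpha)=\sum_{1\le|h|<H^*}\frac{e(\alpha h)-1}{2\pi ih}\,\xi_h,\qquad
\M^*=\max_{0\le\alpha\le1}|\alpha\xi_0+S(\alpha)|,$$
with $R$ and $Y$ real. The function $S$ is $O(\log s)$ and is $O(s^8)$-Lipschitz. Let $\G_T$ be the set of sequences $(\xi_h)$ in $\D$ such that
\begin{equation}\label{Good}
\max_\alpha\Big|\sum_{H\le|h|<2H}\frac{e(\alpha h)}h\,\xi_h\Big|\le T^2\Big(\frac sH\Big)^{1/4}\quad\text{for all }H<H^*.
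\end{equation}
Let $T_0$ be a sufficiently large constant, and put $\G=\G_{T_0}$. In the next two theorems, we assume S and M$^*(K)$, we fix $T\ge T_0$, and we suppose that $1/\delta\le s\le\delta K$, where $\delta>0$ is small in terms of $T$. Their proofs also apply to the model in place of the family, for all large $s$.

\begin{thm}\label{Truncate}
We have $\Pf(\G_T^c)\le e^{-T^3s}$. Moreover, outside a set of probability at most $e^{-T^3s}$,
$$\frac1{\sqrt m}\sum_{0\le n<j}\ph_a(n)=\frac jm\xi_0+S\Big(\frac jm\Big)+O(s^{-2})\qquad(0\le j\le m),$$
and hence $\M(\ph_a)/\sqrt m=\M^*+O(s^{-2})$.
\end{thm}

This replaces the hypotheses on short sums. The next result allows $s$ to be as large as a constant multiple of the number of available moments.

\begin{thm}\label{Compare}
Let $\ell=\re(wS(\alpha))$ with $|w|\le2$. Let $z\in\mathbb C$ satisfy $|z|\le2Ts$ and $\sigma:=\re z\in[s/2,2s]$. Let $\rho=\sum_{1\le|h|<H^*}d_h\xi_h$ satisfy
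\begin{equation}\label{Rho}
\sum|d_h|^2\le\sqrt s,\qquad|\rho|\le s^{4/5}\ \text{ on }\G_T.
\end{equation}
Let $F=f(\re(w_0\xi_0))$, where $|w_0|=1$, the function $f$ is holomorphic and bounded by $e^{Ts}$ on the disc $|x|\le2D$, and $|F|\le1$ for $\xi_0\in\D$. Unless $F=1$, assume M$(K)$. Then
$$\Ef\big(\one_{\G_T}Fe^{z\ell+\rho}\big)=\ex\big(Fe^{z\ell+\rho}\big)+O\big(e^{-\sqrt s}\,\ex\,e^{\sigma\ell}\big).$$
\end{thm}

In particular,
\begin{equation}\label{Laplace}
\Ef(\one_\G e^{\sigma\ell})\sim\ex\,e^{\sigma\ell},\qquad
\Pf(\G\cap\{\ell>x\})\ll e^{-sx}\,\ex\,e^{s\ell}.
\end{equation}
We also need the following estimates for the model. The first is essentially \cite[Proposition 5.2]{ABL}. The second is a version of \cite[Theorem 2.2]{Le} which is much stronger near $\alpha=1/2$.

\begin{pro}\label{Global}
Let $\X$ be real, so that $\kappa=N/\pi$. For large $s$,
\begin{equation}\label{LambdaAs}
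\Lambda(s)=\kappa s\big(\log(\kappa s/A_0)-1\big)+O(\log s).
\end{equation}
Put $\Gamma(\alpha,\theta)=s\log s\,\sin^2\theta+\min(s,s^2|\alpha-\frac12|)$. Then for $0\le\alpha\le1$ and real $\theta$,
$$\log\ex\,e^{s(Y(\alpha)\cos\theta+R(\alpha)\sin\theta)}\le\Lambda(s)-c\,\Gamma(\alpha,\theta)+O(s/\log s).$$
\end{pro}

Lower bounds will come from the usual saddle-point argument.

\begin{lem}\label{Saddle}
Let $\ell$ be a real function on $\Omega_m$, and let $0<\vartheta\le\kappa/2$ with $\vartheta^2s\to\infty$. Suppose that
$\log\Ef(\one_\G e^{\lambda s\ell})=\kappa s\lambda(\log\lambda-1)+o(\vartheta^2s)$ for $\lambda\in\{1,e^{\pm\vartheta/\kappa}\}$. Then $\Pf(|\ell|\le\vartheta)\ge e^{-(\kappa+2\vartheta)s}$ for large $s$.
\end{lem}

\begin{proof}
With $\lambda=e^{\pm\vartheta/\kappa}$, the set $\{\pm\ell>\vartheta\}$ contributes to $\Ef(\one_\G e^{s\ell})$ at most
$$e^{-|\lambda-1|\vartheta s}\,\Ef(\one_\G e^{\lambda s\ell})=e^{-\kappa s(\lambda-\log\lambda)+o(\vartheta^2s)}\le e^{-\kappa s-c\vartheta^2s}.$$
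So $\{|\ell|\le\vartheta\}$ contributes $e^{-\kappa s+o(\vartheta^2s)}$, and on this set $e^{s\ell}\le e^{\vartheta s}$.
\end{proof}

\begin{proof}[Proof of part A of Theorem \ref{Main}]
Let $\mathcal A\subset[0,1]\times[0,2\pi]$. Choose in $\mathcal A$ an $s^{-10}$-net with $O(s^{20})$ points, and apply \eqref{Laplace} and Proposition \ref{Global} at each point. We bound $|\alpha\xi_0|$ by $D$ and use $Ds|\sin\theta|\le\frac c2\Gamma+O(s/\log s)$. This gives
\begin{multline}\label{Net}
\Pf\Big(\G\cap\Big\{\sup_{(\alpha,\theta)\in\mathcal A}\big(Y(\alpha)\cos\theta+(R(\alpha)+\alpha\xi_0)\sin\theta\big)>V-\frac1s\Big\}\Big)\\
\le\exp\Big(\Lambda(s)-sV-c\inf_{\mathcal A}\Gamma+O\Big(\frac s{\log s}\Big)\Big).
\end{multline}
Take $\kappa s=A_0e^{V/\kappa}$, so that $1/\delta\le s\le\delta K$ if $B$ is large. Then $\Lambda(s)-sV=-\kappa s+O(\log s)$. The upper bound follows from Theorem \ref{Truncate} and \eqref{Net}, with $\mathcal A$ the whole rectangle.

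For the lower bound take $\vartheta=1/V$, $\kappa s=A_0e^{(V+2\vartheta)/\kappa}$ and $\ell=Y(1/2)-V-2\vartheta$. By \eqref{Laplace} and \eqref{LambdaAs}, Lemma \ref{Saddle} applies. Hence $\Pf(\M^*\ge V+\vartheta)\ge e^{-(\kappa+2\vartheta)s}$, and we conclude by Theorem \ref{Truncate}.
\end{proof}

\section{Controlling the high frequencies: Proof of Theorem \ref{Truncate}}\label{SecHigh}

For a polynomial $\Psi$ in the $\xi_h$ and $\overline{\xi_h}$, let its \emph{norm} $\|\Psi\|$ be the sum of the moduli of its coefficients. This norm is submultiplicative. Our moment assumptions say that
\begin{equation}\label{Match}
|\Ef\Psi-\ex\Psi|\le C_1^{\deg\Psi}\|\Psi\|\,m^{-\eta}\qquad(\deg\Psi\le K),
\end{equation}
where $\Psi$ must not involve $\xi_0$ if only M$^*(K)$ is assumed.

As in \cite{La} and \cite{ABL} we use dyadic blocks. In those papers the maximum over $\alpha$ is bounded by a sum over a grid, and the error $m^{-\eta}$ is paid at each point of the grid. Integrating over $\alpha$ first removes this loss.

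\begin{lem}\label{Block}
Let $f(\alpha)=\sum b_he(\alpha h)\xi_h$, where $h\in[-m/2,m/2)$ satisfies $H\le|h|<2H$, and $|b_h|\le1/|h|$. For integers $1\le k\le K/2$,
$$\Ef\|f\|_\infty^{2k}\le C^k\big(H(k/H)^k+m^{-\eta}\big).$$
\end{lem}

\begin{proof}
The trigonometric polynomial $f^k$ has at most $4kH$ frequencies. So Cauchy--Schwarz gives Nikolskii's inequality $\|f\|_\infty^{2k}\le4kH\Psi$, where $\Psi=\int_0^1|f|^{2k}$. Only the tuples with $h_1+\dots+h_k=h_{k+1}+\dots+h_{2k}$ contribute to $\Psi$. Hence $\|\Psi\|\le(2H)^{2k-1}H^{-2k}\le4^k/H$. Hoeffding's inequality gives $\ex\Psi\le(Ck/H)^k$, and the lemma follows from \eqref{Match}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Truncate}]
The inequality \eqref{Good} is trivial for $H<s$. For $s\le H<H^*$ take $k=\lceil4T^3s/\log(eH/s)\rceil$. By Lemma \ref{Block}, and since $T\ge T_0$, it fails with probability at most
$$H\Big(\frac{Ck}{T^4\sqrt{sH}}\Big)^k+C^k\Big(\frac Hs\Big)^{k/2}m^{-\eta}
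\le H\Big(\frac s{eH}\Big)^{k/2}+e^{O_T(s)}m^{-\eta}\le2He^{-2T^3s}.$$
Here we used $s\le\delta\log m$. Summing over $H$ proves the first claim.

By Fourier inversion,
$$\frac1{\sqrt m}\sum_{0\le n<j}\ph_a(n)=\frac jm\xi_0+\sum_{\substack{-m/2\le h<m/2\\h\ne0}}b_h(e_m(jh)-1)\xi_h,\qquad b_h=\frac1{m(e_m(h)-1)}.$$
We have $|b_h|\le1/|h|$ and $b_h=1/(2\pi ih)+O(1/m)$. So the terms $|h|<H^*$ give $S(j/m)+O(s^8/m)$. Let $U$ be the maximum over $j$ of the modulus of the remaining sum, and take $k=\lceil T^3s/\log s\rceil$. Minkowski's inequality and Lemma \ref{Block} give
$$(\Ef U^{2k})^{1/2k}\ll\sum_{H\ge H^*}H^{1/2k}\sqrt{k/H}+m^{-\eta/2k}\log m\ll s^{-3}.$$
Indeed, if $\log m=\lambda s$ then $\lambda\ge1/\delta$, and the last term is at most $\lambda s^{1-\eta\lambda/4T^3}$. Therefore $\Pf(U>s^{-2})\le(C/s)^{2k}\le e^{-T^3s}$.
\end{proof}

\section{Comparing moment generating functions: Proof of Theorem \ref{Compare}}\label{SecComp}

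Expanding $e^{z\ell}$ in a Taylor series, as in \cite{ABL}, would require about $s\log s$ moments. We instead approximate each dyadic block separately. For the low frequencies we use the classical fact that Chebyshev expansions of the exponential converge faster than Taylor expansions (see \cite{SV} for real $z$).

\begin{lem}\label{Cheb}
Fix $C,T\ge1$. Let $s$ be large, $\re z\ge s/2$, $|z|\le2Ts$ and $\log s\le E\le Cs$. There is a polynomial of degree $d\ll_{C,T}\sqrt{sE}$ and norm $e^{O(d)}$, real if $z$ is real, which differs from $e^{zx}$ by at most $e^{-E}$ on $[-C,0]$.
\end{lem}

\begin{proof}
Put $x=-C\sin^2(\phi/2)$ and $v=\sqrt{E/s}$. If $|\operatorname{Im}\phi|\le v$ then $\sin(\phi/2)=a+ib$ with $b\ll v$, and
$\re(-z(a+ib)^2)\le|z|^2b^2/\re z\ll E$.
By a shift of contour, the coefficient of $\cos n\phi$ in the Fourier series of $e^{zx}$ is at most $e^{O(E)-nv}$. It is also at most $2$. We truncate the series at a large multiple $d$ of $E/v$, and note that $\cos n\phi$ is a polynomial in $x$ of degree $n$ and norm $e^{O(n)}$.
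\end{proof}

\begin{proof}[Proof of Theorem \ref{Compare}]
Call a polynomial \emph{tame} if it has degree $O_T(s)$ and norm $e^{O_T(s)}$. By \eqref{Match}, a tame $\Psi$ satisfies $\Ef\Psi=\ex\Psi+O(e^{-T^3s})$ if $\delta$ is small. In this proof the constants $C$ do not depend on $T$. Let $\ell_H$ be the part of $\ell$ with $H\le|h|<2H$, so that $\|\ell_H\|\ll1$.

\emph{Low frequencies.} For $H<s$, let $M_H$ be the maximum of $\ell_H$ when the $\xi_h$ range over $\D$. Put $f_H=e^{z(\ell_H-M_H)}$ and $\mm_H=\ex|f_H|$, and let $M=\sum_{H<s}M_H$ and $\mm=\prod_{H<s}\mm_H$. By \eqref{LBound},
$$1\ge\mm_H\ge e^{-CH\log(2s/H)},\qquad\mm\ge e^{-Cs}.$$
Let $\ep=\exp(-s^{9/10})$. We apply Lemma \ref{Cheb} to $z$ and to $\sigma$, with $e^{-E}=\ep\mm_H$. This gives polynomials $P_H$ and $P_H^+$ in $\ell_H$ such that, for all $\xi_h\in\D$,
$$|f_H-P_H|\le\ep\mm_H,\qquad\ep\mm_H\le P_H^+-|f_H|\le3\ep\mm_H.$$
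The sum of their degrees is $\ll_T\sum_{H<s}(\sqrt{sH\log(2s/H)}+s^{19/20})\ll s$. So the polynomials
$$P=\prod_{H<s}P_H,\qquad\Pi=\ep\prod_{H<s}P_H^++\ep\sum_{H<s}\mm_H\prod_{H'<s,\,H'\ne H}P_{H'}^+$$
are tame. By telescoping the products, and by the independence of the blocks in the model,
\begin{equation}\label{Low}
\Big|\prod_{H<s}f_H-P\Big|+\ep|P|\le\Pi,\qquad|P|\le2,\qquad\ex\Pi\ll\ep\mm\log s.
\end{equation}

\emph{High frequencies.} Let $\ell'=\sum_{s\le H<H^*}\ell_H$. Let $Q$ be the product, over these $H$, of the Taylor polynomials of $e^{z\ell_H/2}$ of degrees
$$k_H=\lceil20T^3s(s/H)^{1/4}+2s^{9/10}\rceil.$$
The factor of index $H$ has norm at most $(e+O_T(s/k_H))^{k_H}$. Since $\sum(k_H+\sqrt{sk_H})\ll_Ts$, the polynomial $Q$ is tame. On $\G_T$ we have $|z\ell_H/2|\le k_H/20$, so that each factor has relative error at most $e^{-k_H}\le\ep^2$. Thus $|e^{z\ell'}-Q^2|\le\ep|Q|^2$ on $\G_T$, and by \eqref{Low},
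\begin{equation}\label{Sandwich}
|e^{z(\ell-M)}-PQ^2|\le2\Pi|Q|^2\quad\text{on }\G_T.
\end{equation}

\emph{Taking expectations.} Everywhere $|Q|^4\le\prod_{H\ge s}e^{2|z\ell_H|}$, so Hoeffding's inequality gives
$$\ex|Q|^4\le\prod_{s\le H<H^*}2e^{C|z|^2/H}\le e^{CT^2s}.$$
Let $\mathsf E$ be either $\Ef$ or $\ex$. By Cauchy--Schwarz, the tameness of $|Q|^4$ and Theorem \ref{Truncate}, we have
$\mathsf E(\one_{\G_T^c}|Q|^2)\le e^{-T^3s/2+CT^2s}\le\ep\mm$.
Since $\ex\,e^{\sigma\ell'}\ge1$, it follows that $\ex|Q|^2\ll\ex\,e^{\sigma\ell'}$. The polynomial $\Pi|Q|^2$ is tame, and its two factors are independent in the model. Hence
$$\mathsf E(\Pi|Q|^2)\ll\ep\mm(\log s)\,\ex\,e^{\sigma\ell'}=\ep(\log s)\,\ex\,e^{\sigma(\ell-M)}.$$
Let $\Psi$ be tame, with $|\Psi|\le\Psi^*$ for all $\xi_h\in\D$, where $\Psi^*\ge1$. By \eqref{Sandwich} and these bounds, for both choices of $\mathsf E$,
$$\mathsf E(\one_{\G_T}\Psi e^{z(\ell-M)})=\ex(\Psi PQ^2)+O\big(\Psi^*\ep(\log s)\,\ex\,e^{\sigma(\ell-M)}\big).$$
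Consequently
\begin{equation}\label{PolyComp}
\Ef(\one_{\G_T}\Psi e^{z\ell})=\ex(\one_{\G_T}\Psi e^{z\ell})+O\big(\Psi^*\ep(\log s)\,\ex\,e^{\sigma\ell}\big).
\end{equation}
The case $\Psi=1$, $z=\sigma$ shows that $\Ef(\one_{\G_T}e^{\sigma\ell})\ll\ex\,e^{\sigma\ell}$.

Now let $\Psi$ be the product of the Taylor polynomials of $F$ and $e^\rho$, of degrees $\lceil4Ts\rceil$ and $\lceil20s^{4/5}\rceil$. By Cauchy's estimates, the first is tame and within $e^{-s}$ of $F$. Since $\|\rho\|\le s^5$, the second has norm $\exp(O(s^{4/5}\log s))$. So $\Psi$ is tame, and we may take $\Psi^*=\exp(O(s^{4/5}\log s))$. Also $|\Psi-Fe^\rho|\le e^{-s^{4/5}}$ on $\G_T$. Thus \eqref{PolyComp} proves the theorem with an extra factor $\one_{\G_T}$ on the right hand side. This factor can be removed, because
$$\ex\big(\one_{\G_T^c}|e^{z\ell+\rho}|\big)\le e^{\sigma M}\,\pr(\G_T^c)^{1/2}\big(\ex\,e^{2\sigma\ell'+2\re\rho}\big)^{1/2}\le e^{\sigma M-T^3s/2+Cs}\le e^{-s}\,\ex\,e^{\sigma\ell}.$$
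\end{proof}

\section{The random model in the real case}\label{SecModel}

In this section and the next, $\X$ is real and $\beta=\ex\X^2$. Then
$$Y(\alpha)=\sum_{1\le|h|<H^*}\frac{1-\cos2\pi\alpha h}{2\pi h}\,\xi_h,\qquad
R(\alpha)=\sum_{1\le|h|<H^*}\frac{\sin2\pi\alpha h}{2\pi h}\,\xi_h,$$
and $\log\ex\,e^{sY(1/2)}=\Lambda(s)+O(s^{-6})$. The first three derivatives of $L$ are bounded on $\mathbb R$. For $y\ge0$ put $L_*(y)=L(y)+L(-y)$ and $\Delta(y)=2Ny-L_*(y)$. The function $\Delta$ is non-decreasing, and $0\le\Delta(y)\ll\log(2+y)$.

To \emph{tilt} a probability measure by a positive function means to multiply it by that function and normalize. Under the tilt by $e^{y\X}$, \eqref{LBound} shows that $\hh(y)-y\X$ exceeds $x$ with probability at most $(2+|y|)^Ce^{-x}$. Hence, for $k=2,3$,
\begin{equation}\label{Central}
\text{the $k$-th absolute central moment of $y\X$ under this tilt is }\ll\log^k(1+|y|).
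\end{equation}

\subsection{The moment generating function: Proof of Proposition \ref{Global}}
As $n\to\infty$ through even integers,
\begin{gather*}
\sum_{0<h<n\text{ odd}}\frac{2Ns}{\pi h}=\kappa s(\log2n+\gamma)+o(1),\\
\frac12\int_0^n\Delta\Big(\frac s{\pi x}\Big)dx=\kappa s\log\frac{\pi n}s-\frac{Is}{2\pi}+o(1).
\end{gather*}
Subtracting, we obtain the identity
\begin{equation}\label{Exact}
\Lambda(s)=\kappa s\Big(\log\frac{\kappa s}{A_0}-1\Big)-\sum_{h>0\text{ odd}}\Big(\Delta\Big(\frac s{\pi h}\Big)-\frac12\int_{h-1}^{h+1}\Delta\Big(\frac s{\pi x}\Big)dx\Big).
\end{equation}
The last sum is $O(\log s)$ by monotonicity, which proves \eqref{LambdaAs}. We note for later use that
\begin{equation}\label{Derivs}
\Lambda'(s)=\kappa\log(\kappa s/A_0)+o(1),\qquad s^2\Lambda''(s)\sim\frac s{2\pi}\int_{-\infty}^\infty L''(y)\,dy=\kappa s.
\end{equation}
The first formula follows from \eqref{LambdaAs} by convexity. The second is the convergence of a Riemann sum, whose tails are controlled by \eqref{Central}.

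For the second assertion we combine convexity with partial summation, following \cite{Le}. For $0<h<H^*$ put $\phi=2\pi\alpha h$, $y=s/\pi h$, $a=\cos\theta\,(1-\cos\phi)$ and $b=\sin\theta\sin\phi$. We must bound $\sum_h(L(\lambda_+y)+L(\lambda_-y))$, where $\lambda_\pm=(b\pm a)/2\in[-1,1]$. The function $L$ is convex, $L(0)=0$, and $L''\gg1$ on $[-1,1]$. So for $|\lambda|\le1$,
$$L(\lambda y)\le\frac{|\lambda|}2L_*(y)+\frac\lambda2\big(L(y)-L(-y)\big)-c|\lambda|(1-|\lambda|)y^2\one_{y\le1}.$$
Since $|\lambda_\pm|=\sin^2(\phi/2)+O(|\sin\theta|)$, our sum is at most
\begin{equation}\label{Three}
\sum_h\frac{\max(|a|,|b|)}2L_*(y)+\sum_h\frac b2\big(L(y)-L(-y)\big)-c\sum_{h\ge s}y^2\sin^2\phi+O(s|\sin\theta|).
\end{equation}
The sequences $hL(\pm s/\pi h)$ are non-negative, non-increasing and $O(s)$, and the partial sums of $\sum(\sin\phi)/h$ are bounded. So the second sum is $O(s|\sin\theta|)$. If $u=|\alpha-\frac12|\le\frac14$, the third sum is at least $c\min(s,s^2u)-O(1)$. To see this, keep only $h_0\le h\le2h_0$ with $h_0=\max(s,1/u)$; the claim is trivial if $2h_0\ge H^*$.

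For the first sum put $\omega_h=\frac h2L_*(s/\pi h)$ if $h<H^*$, and $\omega_h=0$ otherwise. This sequence is non-increasing and $0\le\kappa s-\omega_h\ll\min(h\log s,s)$. Hence $\sum_n(\omega_n-\omega_{n+1})/n\ll\log^2s$. As observed in \cite[Section 4]{ABL}, the function
$$\frac{\cos2\pi\alpha n}{2n}-\sum_{h\le n}\frac{\cos2\pi\alpha h}h$$
increases on $[0,\frac12]$, its derivative being $2\pi\sin^2(\pi\alpha n)\cot\pi\alpha$. Its values at $\frac12$ and $\frac14$ are $\log2+O(1/n)$ and $\frac12\log2+O(1/n)$. By partial summation, for all real $\alpha$,
\begin{equation}\label{CosSum}
-\sum_h\frac{\omega_h}h\cos2\pi\alpha h\le\kappa s\log2+O(\log^2s).
\end{equation}
Here $\log2$ may be replaced by $\frac12\log2$ if $\alpha$ is within $\frac14$ of an integer. Equality holds at $\alpha=\frac12$, so that
\begin{equation}\label{Mass}
\sum_h\frac{\omega_h}h=\Lambda(s)-\kappa s\log2+O(\log^2s)\gg s\log s.
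\end{equation}
We claim that
\begin{equation}\label{Major}
\max(|a|,|b|)\le k_0-k_1\cos\phi-k_2\cos2\phi,
\end{equation}
where the $k_i$ depend only on $\theta$, and $k_0\le1-c\sin^2\theta$, $0\le k_1\le1$, $0\le k_2\le|\sin\theta|$.

If $|\cos\theta|<\frac14$, this follows from $|a|\le\frac14(1-\cos\phi)$ and $\sqrt2|\sin\phi|\le1-\frac12\cos2\phi$. Otherwise put $\lambda=\max(|\cos\theta|,\frac12|\sin\theta|)$. The inequality of arithmetic and geometric means gives
$$\max(|a|,|b|)\le\lambda(1-\cos\phi)+\frac{\sin^2\theta}{4\lambda}(1+\cos\phi).$$
If $\lambda=\frac12|\sin\theta|$, then $k_0=|\sin\theta|\le\sqrt{15}/4$. If $\lambda=|\cos\theta|$, then $\lambda\ge1/\sqrt5$ and $1-k_0=(1-\lambda)(3\lambda-1)/4\lambda\gg\sin^2\theta$. This proves \eqref{Major}.

By \eqref{CosSum}, \eqref{Mass} and \eqref{Major}, the first sum in \eqref{Three} is at most
$$\Lambda(s)-cs\log s\,\sin^2\theta-cs\one_{u>1/4}+O(s|\sin\theta|+\log^2s).$$
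Finally $Cs|\sin\theta|\le\frac c2s\log s\,\sin^2\theta+O(s/\log s)$, and the proposition follows. \qed

\subsection{The path near its midpoint}
Let $\ex_s$ refer to the model tilted by $e^{sY(1/2)}$. The $\xi_h$ remain independent, and $\xi_h$ is tilted by $e^{y_h\xi_h}$, where $y_h=s/\pi h$ for odd $|h|<H^*$ and $y_h=0$ otherwise. Define
$$Z(r)=s\Big(Y\Big(\frac12+\frac r{s^2}\Big)-Y\Big(\frac12\Big)\Big),\qquad
\widetilde Z(r)=sR\Big(\frac12+\frac r{s^2}\Big),\qquad Z_t=Z+t\widetilde Z.$$
Let $Z_\infty(r)=\sqrt{\beta/2}\;\mathbb B(|r|)-\beta|r|/2$, where $\mathbb B$ is a standard Brownian motion.

\begin{lem}\label{Local}
Let $|r|,|r'|\le s$ and $|t|\le1$.
\begin{itemize}
\item[(a)] The linear form $Z_t(r)-Z_t(r')$ has coefficients $O(|r-r'|/s)$. The sum of their squares is $O(|r-r'|)$, and so is the $\ex_s$-mean of the form. On $\G_T$ the form is $O_T(|r-r'|^{1/4}s^{3/4}\log s)$.
\item[(b)] For $0\le\lambda\le2$,
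$$\log\ex_se^{\lambda Z_t(r)}=-\tfrac14\beta\lambda(2-\lambda)|r|+O\big(|rt|+|r|^{3/2}s^{-1/2}+s^{-6}\big).$$
\item[(c)] For fixed real $\lambda_i,r_i$, we have $\ex_s\exp(\sum\lambda_iZ(r_i))\to\ex\exp(\sum\lambda_iZ_\infty(r_i))$ as $s\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
With $u=r/s^2$, the coefficients of $Z(r)$ and $\widetilde Z(r)$ are
$$d_h(r)=(-1)^hs\,\frac{1-\cos2\pi uh}{2\pi h}\qquad\text{and}\qquad(-1)^hs\,\frac{\sin2\pi uh}{2\pi h}.$$
Their increments are $\ll\min(|r-r'|/s,\,s/|h|)$, which gives the first two bounds in (a). The derivatives in $r$ of $\ex_sZ(r)$ and $\ex_s\widetilde Z(r)$ are
$$-\frac1s\sum L_*'(y_h)\sin2\pi uh\qquad\text{and}\qquad-\frac1s\sum\big(L'(y_h)+L'(-y_h)\big)\cos2\pi uh,$$
summed over odd $0<h<H^*$. The sequence $L_*'(y_h)$ decreases and is $O(s/h)$. So the first expression is $O(1)$, by the trivial bound for $h\le1/|u|$ and partial summation beyond. The second is $O(1)$ because $L'(y)+L'(-y)\ll\min(1,y^2)$. On $\G_T$, Bernstein's inequality gives
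$$|S(\alpha)-S(\alpha')|\ll_T\sum_{H<H^*}\min(1,H|\alpha-\alpha'|)(s/H)^{1/4}\ll(s|\alpha-\alpha'|)^{1/4}\log s.$$
This completes (a).

Parseval's formula for the functions $\frac12\sgn(x)\one_{|x|\le|u|}$ on $[-\frac12,\frac12]$ gives
$$\sum d_h(r)d_h(r')=\tfrac12\min(|r|,|r'|)+O(s^{-6}),\qquad\sum d_h(r)y_h=-\tfrac12|r|+O(s^{-6}).$$
We have $L'(y)=\beta y+O(\min(|y|,y^2))$ and $d_h(r)\ll s|u|^{3/2}|h|^{1/2}$. Therefore
$$\ex_sZ(r)=-\tfrac12\beta|r|+O(|r|^{3/2}s^{-1/2}+s^{-6}).$$
Likewise $L''(y)=\beta+O(|y|^{1/2})$ and $d_h(r)\ll\min(|r|/s,s/|h|)$. So for $|r'|\le|r|$, the covariance of $Z(r)$ and $Z(r')$ under $\ex_s$ is $\frac12\beta|r'|$, with the same error term. By (a), passing from $Z(r)$ to $Z_t(r)$ changes the mean and the variance by $O(|rt|)$. Finally, for any real form $\rho=\sum d_h\xi_h$, Taylor's formula gives
$$\log\ex_se^\rho=\ex_s\rho+\tfrac12\operatorname{Var}_s\rho+O\Big(\sum|d_h|^3\Big).$$
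For $Z_t(r)$ the last sum is $O(r^2/s)$. Parts (b) and (c) follow.
\end{proof}

\subsection{Proof of part C of Theorem \ref{Main}}
Here $D=N$ and $\Delta(y)=2\nu\log y-2\log c_0+o(1)$. The hypothesis gives $\ex\,e^{-y(N-\X)/2}\ll\ex\,e^{-y(N-\X)}$ for $y>0$. So $y(N-\X)$ has bounded moments under the tilt by $e^{y\X}$, whence $y\Delta'(y)\ll1$ and $y^2\Delta''(y)\ll1$. The term of index $h$ in \eqref{Exact} is therefore $O(h^{-2})$, uniformly in $s$. By dominated convergence and Stirling's formula, the sum in \eqref{Exact} tends to
$$-2\nu\sum_{h>0\text{ odd}}\Big(\log h-\frac12\int_{h-1}^{h+1}\log x\,dx\Big)=-\nu\log2.$$
With $s$ as in \eqref{DefN}, we deduce that
$$\Lambda(s)-sW=\min_{\sigma>0}(\Lambda(\sigma)-\sigma W)=-\Xi+\nu\log2+o(1).$$
Also $Ns\sim\pi\Xi$ by \eqref{Derivs}. If $0\le N-|x|\le s^{-1/2}$, then $\sqrt{V^2-x^2/4}-W=(1+o(1))N(N-|x|)/4V$. For the other $x\in\D$ this difference is $\gg s^{-1/2}/V$. Hence
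$$\ex\exp\big(-s(\sqrt{V^2-\X^2/4}-W)\big)\sim2c_0(Ns/4V)^{-\nu}.$$
Inserting these estimates in \eqref{DefN} gives the result. \qed

\section{The asymptotic formula: Proof of part B of Theorem \ref{Main}}\label{SecAsymp}

The argument is modelled on the method of Pickands and Piterbarg for extremes of Gaussian processes \cite{Pi}. Let $W$, $s$ and $\Nc=\Nc(V)$ be as in \eqref{DefN}. By \eqref{Derivs} we have $s\asymp e^{V/\kappa}$, so that $s\to\infty$ and $s=o(K)$. Thus Theorem \ref{Compare} is available for every fixed $T$. Put
$$V_x=\sqrt{V^2-x^2/4},\qquad\zeta=s\big(Y(1/2)-V_{\xi_0}\big).$$
By \eqref{Edge} we have $s^{-C}\le\ex\,e^{-s(V_\X-W)}\le1$. Therefore
\begin{equation}\label{SizeN}
\Nc=e^{\Lambda(s)-sW+O(\log s)}=e^{-\kappa s+o(s)}.
\end{equation}
In particular the exceptional sets of Theorem \ref{Truncate} have probability at most $e^{-s}\Nc$.

\subsection{A local limit theorem}
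For a bounded interval $J$, let $\mu_J$ be the measure on $\Omega_m$ with density $\Nc^{-1}\one_\G\,e^\zeta\one_J(\zeta)$ with respect to $\Pf$.

\begin{lem}\label{LLT}
\textup{(a)} Let $\rho$ be a real form with $|d_h|\le1$, satisfying \eqref{Rho} for $T=T_0$. Uniformly over all intervals $J$ of length $1$, we have $\int e^\rho d\mu_J\ll\ex_se^\rho+e^{-\sqrt s/2}$.

\textup{(b)} If $J$, $\lambda_i$ and $r_i$ are fixed, then
$$\int\exp\Big(\sum\lambda_iZ(r_i)\Big)d\mu_J\longrightarrow|J|\;\ex\exp\Big(\sum\lambda_iZ_\infty(r_i)\Big).$$
\end{lem}

\begin{proof}
Let $g(x)=\int_{-T}^T\widehat g(\tau)e^{i\tau x}d\tau$ be integrable, and let $\rho$ be a real form with $|d_h|\le1$ satisfying \eqref{Rho}. Apply Theorem \ref{Compare} with $\ell=Y(1/2)$, $z=s(1+i\tau)$ and $f(x)=e^{-z(V_x-W)}$. This is allowed since $V_x-W\ll1/V$ for complex $|x|\le2D$. By \eqref{SizeN},
$$\Ef\big(\one_{\G_T}e^{\zeta+\rho}g(\zeta)\big)=\ex(e^{\zeta+\rho})\int_{-T}^T\widehat g(\tau)\chi(\tau)\,d\tau+O_T\big(\|g\|_1e^{-\sqrt s/2}\Nc\big),$$
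where $\chi$ is the characteristic function of $\zeta$ in the model tilted by $e^{\zeta+\rho}$. By definition of $\Nc$ we have $\ex\,e^{\zeta+\rho}\sim\sqrt{2Ns}\,\Nc\,\ex_se^\rho$.

Under this tilt the $\xi_h$ are independent. For odd $h\in[CTs,2CTs]$, the variable $\xi_h$ has variance $\gg1$ and $\tau y_h$ is small. These indices alone give $|\chi(\tau)|\le e^{-cs\tau^2/T}$ for $|\tau|\le T$. There exist Beurling--Selberg functions $g_-\le\one_J\le g_+$ of the above form with $\int(g_+-g_-)\ll1/T$; see \cite{Va}. Taking $T=T_0$ and $g=g_+$ proves (a).

For (b), let $\rho=\sum\lambda_iZ(r_i)$. By Lemma \ref{Local} it satisfies \eqref{Rho} for each fixed $T$, and $d_h\ll\min(|h|/s^3,s/|h|)$. So the extra tilt by $e^\rho$ changes the mean and variance of $sY(1/2)$ by $O(\sum(|y_h|+y_h^2)|d_h|)=O(1)$. By \eqref{Derivs}, $s(Y(1/2)-W)$ then has mean $O(1)$ and variance $\sim\kappa s$. By \eqref{Central}, the third absolute central moments of its terms have sum $O(s)$. The non-negative variable $s(V_{\xi_0}-W)$ exceeds $x$ with probability at most $s^Ce^{-x}$, so it has mean $O(\log s)$. Lyapunov's theorem now gives $\chi(x/\sqrt{\kappa s})\to e^{-x^2/2}$. By dominated convergence,
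$$\sqrt{2Ns}\int_{-T}^T\widehat g(\tau)\chi(\tau)\,d\tau\longrightarrow2\pi\widehat g(0)=\int g.$$
Taking $g=g_\pm$ proves (b) up to an error $O(1/T)$, with $\G_T$ in place of $\G$. On $\G_T\setminus\G$ we have $e^{\zeta+\rho}\one_J(\zeta)\ll e^{s^{4/5}}$, and this set has probability at most $e^{-s}\Nc$. So we may replace $\G_T$ by $\G$, and then let $T\to\infty$.
\end{proof}

\subsection{Fluctuations near the midpoint}
Let $J$ have length $1$ and $|t|\le1$. Lemma \ref{Local}(a), Hoeffding's inequality and Lemma \ref{LLT}(a) give, for each fixed $\lambda>0$,
\begin{equation}\label{Holder}
\int\exp\Big(\lambda\frac{|Z_t(r)-Z_t(r')|}{|r-r'|^{1/4}}\Big)d\mu_J\ll_\lambda1\qquad(|r|,|r'|\le s,\ 0<|r-r'|\le1).
\end{equation}

\begin{lem}\label{Boxes}
Let $t=o(1)$. For all integers $n$ and $j$ with $|j|\le\log^2s+1$,
$$\Pf\Big(\G\cap\Big\{n\le\zeta<n+1,\ \zeta+\max_{[j,j+1]}Z_t>-1\Big\}\Big)\ll\Nc e^{-|n|/2-c|j|}.$$
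\end{lem}

\begin{proof}
Let $J=[n,n+1)$ and $\mathrm{osc}=\max_{[j,j+1]}|Z_t-Z_t(j)|$. Cut $[j,j+1]$ into $2^k$ equal intervals $[r,r']$, and let $G_k\ge1$ be the average over these intervals of the integrand in \eqref{Holder}. Each of the $2^k$ increments is at most $\lambda^{-1}2^{-k/4}(k+\log G_k)$. By dyadic chaining,
$$\lambda\,\mathrm{osc}\le\sum_{k\ge0}2^{-k/4}(k+\log G_k).$$
Since $\sum2^{-k/4}<7$, convexity gives $e^{\lambda\,\mathrm{osc}/7}\ll\sum2^{-k/4}G_k$. So by \eqref{Holder}, every fixed exponential moment of $\mathrm{osc}$ under $\mu_J$ is bounded.

Now let $\lambda\in\{\frac12,\frac32\}$. H\"older's inequality, Lemma \ref{LLT}(a) and Lemma \ref{Local}(b) give
$$\int e^{\lambda\max Z_t}d\mu_J\le\Big(\int e^{\frac76\lambda Z_t(j)}d\mu_J\Big)^{6/7}\Big(\int e^{7\lambda\,\mathrm{osc}}d\mu_J\Big)^{1/7}\ll e^{-c|j|}.$$
The probability in the lemma is at most
$\Nc e^{-n}\mu_J(\max Z_t>-n-2)\ll\Nc e^{(\lambda-1)n-c|j|}$.
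Take $\lambda=\frac12$ if $n\ge0$, and $\lambda=\frac32$ otherwise.
\end{proof}

\subsection{Completing the proof}
Let $V'=V+O(s^{-2})$, and let $\psi$ be bounded and continuous. We shall show that
\begin{equation}\label{Final}
\Ef\big(\psi(\zeta)\one_{\M^*>V',\ Y(1/2)>0}\big)=\Nc\Big(\int_{-\infty}^\infty\psi(x)e^{-|x|}dx+o(1)\Big).
\end{equation}
The proof applies equally to the model. We work on $\G$, and call $\alpha=\frac12+r/s^2$ \emph{large} if $|\alpha\xi_0+S(\alpha)|>V'$. The substitution $\xi_h\mapsto\xi_{-h}$ preserves our assumptions, fixes $\G_T$ and $R$, and changes the sign of $Y$. So anything proved for $Y>0$ has a counterpart for $Y<0$.

First we locate the large points. Let $\ep=(\log s)^{-1/2}$. Apply \eqref{Net} to the set where $|\sin\theta|>\ep$ or $|r|>\ep s$, on which $\Gamma\ge\ep s$. Outside an event of probability $o(\Nc)$, every large $\alpha$ then has $|r|\le\ep s$ and $\alpha\xi_0+R(\alpha)=t|Y(\alpha)|$ with $|t|\le2\ep$. If $Y(\alpha)>0$, this implies
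$$Y(\alpha)+tR(\alpha)>V\sqrt{1+t^2}-\frac{|t|D}2-\frac1s\ge W-\frac1s.$$
By Lemma \ref{Local}(b) we have $\ex\,e^{s(Y(\alpha)+tR(\alpha))}\ll e^{\Lambda(s)-c|r|}$. We apply \eqref{Laplace} on an $s^{-10}$-net of pairs $(\alpha,t)$. The probability that there is such a point with $|r|>\log^2s$ is
$$\ll s^{20}e^{\Lambda(s)-sW-c\log^2s}=o(\Nc).$$
The same holds for $Y(\alpha)<0$. So only $|r|\le\log^2s$ need be considered.

For these $r$, Lemma \ref{Local}(a) gives $R(\alpha)=o(1)$ and $Y(\alpha)=Y(1/2)+o(1)$. Thus, when $Y(1/2)>0$, the point $\alpha$ is large exactly when $Y(\alpha)>\sqrt{V'^2-(\alpha\xi_0+R(\alpha))^2}$; and this inequality itself forces $Y(1/2)>0$. It can be written as
\begin{equation}\label{Cross}
\zeta+Z(r)>\mathcal E(r),\qquad\text{where }\ \mathcal E(r)\ll|\widetilde Z(r)|/V+s^{-1/2}.
\end{equation}
This implies $\zeta+Z_t(r)>-1$ for one of $t=\pm C/V$. Fix large $n_0$ and $r_0$. By Lemma \ref{Boxes}, the probability that \eqref{Cross} holds with $|\zeta|>n_0$ or with $|r|>r_0$ is $\ll\Nc(e^{-n_0/2}+e^{-cr_0})$.

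By \eqref{Holder}, the eighth moments of the increments of $Z$ and $\widetilde Z=Z_1-Z_0$ under $\mu_J$ are $O(|r-r'|^2)$. So both processes are tight in $C[-r_0,r_0]$, by Kolmogorov's criterion. In particular $\max_{|r|\le r_0}|\mathcal E(r)|\to0$ in $\mu_J$-measure. Lemma \ref{LLT}(b) identifies the finite dimensional limits of $Z$ under $\mu_J$, for every $J$. Hence, under $\mu_{[-n_0,n_0]}$, the distribution of $(\zeta,Z)$ converges weakly to the product of Lebesgue measure on $[-n_0,n_0]$ and the law of $Z_\infty$. The set $\{\zeta+\max Z=0\}$ is null for this product.

Letting $s\to\infty$ and then $n_0,r_0\to\infty$, we see that the left hand side of \eqref{Final}, divided by $\Nc$, tends to
$$\int_{-\infty}^\infty\psi(x)e^{-x}\,\pr\Big(\sup_{r\ge0}Z_\infty(r)>-x\Big)dx.$$
The supremum of $a\mathbb B(r)-br$ over $r\ge0$ is exponential with parameter $2b/a^2$, which is $2$ here. So the probability equals $\min(1,e^{2x})$, and \eqref{Final} follows.

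Taking $\psi=1$ and adding the two signs of $Y(1/2)$, we get $\Pf(\M^*>V')\sim4\Nc$. The same argument with only the point $r=0$ gives
$$\Pf\big(|\xi_0/2+S(1/2)|>V'\big)\sim2\Nc\int_0^\infty e^{-x}dx=2\Nc.$$
By Theorem \ref{Truncate}, these two formulas with $V'=V\pm Cs^{-2}$ prove \eqref{Reflect}. \qed

\section{Complex Fourier transforms: Proof of Theorem \ref{Complex}}\label{SecComplex}

For $|w|=1$ put
$$\mathfrak c(t)=\frac{e(t)-1}{2\pi i}=\frac{\sin\pi t}\pi\,e^{i\pi t},\qquad
g_w(t)=\hh\big(w\,\mathfrak c(t)\big)+\hh\big(w\,\overline{\mathfrak c(t)}\big).$$
For $h>0$, the largest possible contribution of $\xi_h$ and $\xi_{-h}$ to $\re(wS(\alpha))$ is $g_w(\alpha h)/h$. The functions $g_w$ are $1$-periodic and uniformly Lipschitz, and $\int_0^1g_w=\kappa(w)$. We first show that, in contrast with the real case, rational $\alpha$ are worse than irrational ones.

\begin{lem}\label{Riemann}
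For all integers $q\ge1$, we have $\frac1q\sum_{j=0}^{q-1}g_w(j/q)<\kappa(w)$.
\end{lem}

\begin{proof}
Let $\delta=\pi/q$, and let $\mathfrak w(\psi)=\hh(we^{i\psi})+\hh(-we^{i\psi})$ be the width of $\D$ in the corresponding direction. After replacing $t$ by $1-t$ in the second term of $g_w$, the claim reads
$$\delta\sum_{j=0}^{q-1}\sin(j\delta)\,\mathfrak w(j\delta)<\int_0^\pi\sin\psi\;\mathfrak w(\psi)\,d\psi.$$
This is trivial for $q=1$, so let $q\ge2$. We have $\mathfrak w(\psi)=\frac12\int_{\partial\D}|\re(we^{i\psi}dx)|$. Thus $\mathfrak w$ is the integral of the functions $|\sin(\psi-\omega)|$, $|\omega|\le\pi/2$, against a positive measure. This measure is not concentrated at $\omega=0$, as $\D$ has interior. It therefore suffices to treat $\mathfrak w(\psi)=|\sin(\psi-\omega)|$, with strict inequality when $\omega\ne0$. By symmetry we may take $\omega\ge0$.

On $[0,\pi]$ we have
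$$\sin\psi\,|\sin(\psi-\omega)|=\sin\psi\sin(\psi-\omega)+2n(\psi)\one_{\psi\le\omega},$$
where $n(\psi)=\sin\psi\sin(\omega-\psi)=\frac12(\cos(2\psi-\omega)-\cos\omega)$. For the first term the Riemann sum equals the integral. Write $\omega=k\delta+x$ with $k$ an integer and $0\le x<\delta$. It remains to prove that $\delta\sum_{j\le k}n(j\delta)<\int_0^\omega n$ when $\omega>0$. This is clear if $k=0$, so let $k\ge1$.

The trapezoidal rule with step $\delta$ multiplies the integral of $\cos(2\psi-\omega)$ over $[0,k\delta]$ by $\delta\cot\delta$. That integral is $\sin(k\delta)\cos x$. Also $n$ is concave on $[0,\omega]$, so $\int_{k\delta}^\omega n\ge\frac x2n(k\delta)$. Hence
$$\int_0^\omega n-\delta\sum_{j\le k}n(j\delta)\ge\frac{\sin(k\delta)\cos x}2\big(1-\delta\cot\delta-(\delta-x)\tan x\big).$$
Since $x\le\omega/2\le\pi/4$, we have $\tan x\le4x/\pi$. Thus $(\delta-x)\tan x\le\delta^2/\pi<\delta^2/3\le1-\delta\cot\delta$.
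\end{proof}

Call $(\alpha,w)$ \emph{extremal} if $\alpha\in[0,1]$ is irrational and $\kappa(w)=\kappa$. Put
$$\Theta_n(\alpha,w)=\sum_{1\le h\le n}\frac{g_w(\alpha h)-\kappa}h.$$

\begin{lem}\label{Theta}
The limit $\Theta(\alpha,w)=\lim_n\Theta_n(\alpha,w)$ exists in $[-\infty,C]$. It is $-\infty$ unless $(\alpha,w)$ is extremal, and it is finite for some extremal pair. Moreover
\begin{equation}\label{USC}
\limsup_{(n',\alpha',w')\to(\infty,\alpha,w)}\Theta_{n'}(\alpha',w')\le\Theta(\alpha,w).
\end{equation}
\end{lem}

\begin{proof}
Let $E(n)=\sum_{h\le n}(g_w(\alpha h)-\kappa)$. Suppose that $\alpha$ is irrational, with convergents $p_i/q_i$, so that $q_0=1$ and $q_{i+2}\ge2q_i$. For $q_i\le n<q_{i+1}$, let $r$ be the remainder of $n$ modulo $q_i$. Replace $\alpha$ by $p_i/q_i$ in the terms $r<h\le n$, and use Lemma \ref{Riemann}. This gives $E(n)\le E(r)+Cn^2/q_iq_{i+1}$, and by induction
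$$E(n)\le C\Big(\frac{n^2}{q_iq_{i+1}}+\sum_{j<i}\frac{q_{j+1}}{q_j}\Big).$$
Now $q_{j+1}/q_jq_i\ll2^{-i/2}$ for $j<i$. So $E(n)/n$ and $\sum_{q_i\le n<q_{i+1}}\max(E(n),0)/n^2$ are at most $C2^{-i/3}$. Partial summation yields
\begin{equation}\label{Tail}
\Theta_{n'}(\alpha,w)\le\Theta_n(\alpha,w)-\frac{E(n)}n+C2^{-i/3}\qquad(n'\ge n\ge q_i).
\end{equation}
By continuity, the case $i=0$ holds for all $\alpha$, so that $\Theta_{n'}\le\Theta_n+C$ for $n'\ge n$. If $(\alpha,w)$ is not extremal, then $E(n)/n$ has a negative limit, by Lemma \ref{Riemann} or by equidistribution. Hence $\Theta_n(\alpha,w)\to-\infty$, and \eqref{USC} follows.

If $(\alpha,w)$ is extremal, then $E(n)/n\to0$. For fixed $i$, the denominator $q_i$ is constant near $\alpha$, so \eqref{Tail} holds for all $(\alpha',w')$ close to $(\alpha,w)$. Thus the left hand side of \eqref{USC} is at most $\liminf_n\Theta_n(\alpha,w)+C2^{-i/3}$. Letting $i\to\infty$ proves both the existence of the limit and \eqref{USC}. Finally, if $\alpha=(\sqrt5-1)/2$ and $\kappa(w)=\kappa$, then $E(n)\ll\log2n$ by Koksma's inequality, and $\Theta(\alpha,w)$ is finite.
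\end{proof}

Let $F_w(y,t)=L(yw\,\mathfrak c(t))+L(yw\,\overline{\mathfrak c(t)})-yg_w(t)\one_{y\ge1}$. This is $O(y^2)$ for $0<y<1$, and $O(\log2y)$ for $y\ge1$ by \eqref{LBound}. Define
\begin{equation}\label{AX}
\begin{gathered}
B(\alpha,w)=\kappa\gamma+\alpha\hh(w)+\Theta(\alpha,w)+\int_0^\infty\!\!\int_0^1F_w(y,t)\,dt\,\frac{dy}{y^2},\\
B_\X=\sup_{(\alpha,w)\text{ extremal}}B(\alpha,w),\qquad A_\X=\kappa\,e^{-1-B_\X/\kappa}.
\end{gathered}
\end{equation}
By Lemma \ref{Theta}, $B_\X$ is finite.

\begin{proof}[Proof of Theorem \ref{Complex}]
Let $\ell_{\alpha,w}=\re(w(\alpha\xi_0+S(\alpha)))$ and $s/2\le\sigma\le2s$. Apply Theorem \ref{Compare} with $F=\exp(\sigma\alpha(\re(w\xi_0)-\hh(w)))$. Since $\ex F\ge s^{-C}$, we find that \eqref{Laplace} holds for $\ell_{\alpha,w}$. By independence we have, uniformly in $\alpha$ and $w$,
$$\frac{\log\ex\,e^{\sigma\ell_{\alpha,w}}}\sigma=\kappa(\log\sigma+\gamma)+\alpha\hh(w)+\Theta_{\lfloor\sigma\rfloor}(\alpha,w)+\frac1\sigma\sum_{h\ge1}F_w\Big(\frac\sigma h,\alpha h\Big)+o(1).$$
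The term involving $F_w$ is bounded, and the $h$ outside $[\ep\sigma,\sigma/\ep]$ contribute $O(\ep\log(1/\ep))$ to it. If $\sigma\to\infty$ and $(\alpha,w)$ tends to an extremal pair, the points $(h/\sigma,\alpha h\bmod1)$ become equidistributed, by Weyl's criterion. So this term tends to the double integral in \eqref{AX}. By Lemma \ref{Theta} and compactness,
$$\sup_{\alpha,w}\log\ex\,e^{\sigma\ell_{\alpha,w}}\le\sigma(\kappa\log\sigma+B_\X+o(1)).$$
For a fixed pair with $B(\alpha,w)$ finite, we have instead
$$\log\ex\,e^{\sigma\ell_{\alpha,w}}=\sigma(\kappa\log\sigma+B(\alpha,w)+o(1)).$$

Take $\kappa s=A_\X e^{V/\kappa}$, and apply \eqref{Laplace} on an $s^{-10}$-net of pairs $(\alpha,w)$. This gives $\Pf(\G\cap\{\M^*>V-1/s\})\le e^{-\kappa s+o(s)}$. The upper bound follows from Theorem \ref{Truncate}.

For the lower bound, fix a small $\vartheta>0$ and a pair with $B(\alpha,w)>B_\X-\vartheta$. Define $s$ by $\kappa(\log s+1)=V+2\vartheta-B(\alpha,w)$. Then Lemma \ref{Saddle} applies to $\ell_{\alpha,w}-V-2\vartheta$, and gives
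$$\Pf(\M^*\ge V+\vartheta)\ge\exp\big(-(A_\X+O(\vartheta))e^{V/\kappa}\big).$$
We apply Theorem \ref{Truncate} and let $\vartheta\to0$.
\end{proof}

\section{Examples at the edge of the range: Proof of Proposition \ref{Sharp}}\label{SecSharp}

We specify each function by its signs $(\xi_h)_{h\bmod m}$.

\emph{Part A.} Let $d$ be minimal with $2^d>\sum_{i<K}\binom{2TK}i$, so that $2^d\le2(2eT)^K$. As in the Gilbert--Varshamov bound, we can choose greedily vectors $v_h\in\mathbb F_2^d$, for $1\le|h|\le TK$, any $K$ of which are linearly independent. For these $h$ put $\xi_h=\sgn(h)(-1)^{v_h\cdot x}$, where $x$ runs over $\mathbb F_2^d$. Let the other $\xi_h$ run freely over $\{-1,1\}$. Any $K$ of the $\xi_h$ are then independent and uniform.

When $x=0$, the frequencies $1\le|h|\le TK$ contribute $\frac1\pi(\log(2TK)+\gamma)+o(1)$ to the imaginary part of $m^{-1/2}\sum_{0\le n\le m/2}\ph(n)$. The contribution of the other frequencies is symmetric and independent of $x$. Hence $\Phi_\F(\frac1\pi\log TK)\ge2^{-d-1}$, as required.

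\emph{Part B.} Let $s$ and $W$ be as in \eqref{DefN}, so that $s\asymp e^{-B}\log m$. Let $T$ be a large constant, and choose $\tau\in(2\pi/W)\mathbb Z$ with $\tau=Ts+O(1)$. Form a family by repeating each vector of signs $\lceil m^\eta(1+\cos\tau Y(1/2))\rceil$ times. For every monomial $\Psi$,
$$\big|\ex\big(\Psi e^{i\tau Y(1/2)}\big)\big|\le\prod_{0<h<H^*\text{ odd}}\max\Big(\Big|\cos\frac\tau{\pi h}\Big|,\Big|\sin\frac\tau{\pi h}\Big|\Big)\le e^{-c\tau}\le m^{-\eta},$$
provided $T$ is large in terms of $B$ and $\eta$. So the family has density $1+\cos\tau Y(1/2)+O(m^{-\eta})$ with respect to the model. It satisfies Assumption M$(\log m)$ with an absolute constant $C_1$, and Theorem \ref{Truncate} applies to it since $B$ is large.

Here $V_{\xi_0}=W$, so that $\cos\tau Y(1/2)=\cos(\tau\zeta/s)$, and $\tau/s\to T$. We use \eqref{Final} for the model, with both signs of $Y(1/2)$, and obtain
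$$\Phi_\F(V)\sim2\Nc(V)\int_{-\infty}^\infty(1+\cos Tx)e^{-|x|}dx=4\Nc(V)\Big(1+\frac1{1+T^2}\Big).$$
This completes the proof. \qed

\section{Applications to trace functions: Proof of Corollaries \ref{CorKl}, \ref{CorSp} and \ref{CorSL}}\label{SecTrace}

It suffices to check the assumptions for fixed $b$, with constants independent of $b$.

\subsection{Symplectic families}
For the families of Corollary \ref{CorSp}, the following is proved in \cite[Section 9]{ABL}, using the work of Deligne, Katz and Perret-Gentil \cite{PG}. We have $\ta(h)\in[-N,N]$, and for each $b$, each $k\ge1$ and all non-zero $h_i\in(-p/2,p/2]$,
$$\frac1{p-1}\sum_{a\in\Fs}\ta(h_1)\cdots\ta(h_k)=\ex\big(\X(h_1)\cdots\X(h_k)\big)+O(C^kp^{-1/2}).$$
The value $\ta(h)$ depends only on $a+h$. So a common translation of the $h_i$ modulo $p$ changes the left hand side by $O(N^k/p)$, and we may allow $h_i=0$ when $k\le\log p$. Thus Assumptions S and M$(\log p)$ hold.

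The trace is a Lipschitz function on a compact Lie group, which gives \eqref{Edge}. On $\mathrm{USp}_N$, of dimension $N(N+1)/2$, it is symmetric and has a unique, non-degenerate maximum. So Laplace's method gives the hypothesis of part C with $\nu=N(N+1)/4$. This proves Corollary \ref{CorSp}.

For $N=2$ the density of $\X$ is $\frac1\pi\sqrt{1-x^2/4}$, whence $\nu=3/2$ and $c_0=1/(2\sqrt\pi)$. Then $4\Nc(V)\sim64\pi^{-5/2}V^{3/2}\Xi^{-2}e^{-\Xi}$, and $\Xi^2\sim A_0^2e^{\pi V}$. This is Corollary \ref{CorKl}.

\subsection{Special linear families}
Let $N\ge3$ be odd. Opening the hyper-Kloosterman sum gives $\ta(h)=-\Kl_N(b(a+h);p)$ if $a+h\ne0$, and $\ta(h)=-p^{-(N-1)/2}$ otherwise. Let $-\X$ be the trace of a Haar distributed matrix in $\mathrm{SU}_N$. As above, \eqref{Edge} holds.

By Katz \cite[Theorems 4.1.1 and 11.1]{Ka1}, $\Kl_N$ is the trace function of a lisse sheaf of rank $N$ and weight $0$ on $\mathbb G_m$, whose arithmetic and geometric monodromy groups equal $\mathrm{SL}_N$. Its local monodromy at $0$ is tame and consists of one unipotent Jordan block, and its slopes at $\infty$ are $1/N$. Distinct additive translates of this sheaf are singular at distinct finite points, where inertia does not act by scalars. So none of them is geometrically isomorphic to a rank one twist of another, or of its dual. By the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Ka2}, a direct sum of $j$ distinct translates has both monodromy groups equal to $\mathrm{SL}_N^j$.

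A tensor product of $k$ translates and duals has rank $N^k$ and at most $k+1$ singularities, and its slopes are at most $1$. As in \cite{PG}, Deligne's theorem and the Euler--Poincar\'e formula then give the mixed moments with error $O(kN^kp^{-1/2})$. This is Assumption M$(\log p)$.

The traces of $\mathrm{SU}_N$ fill the region bounded by the hypocycloid with cusps $Ne(j/N)$; see \cite{Kai}. Hence $\D$ is a regular $N$-gon of circumradius $N$ centred at $0$, and Assumption S holds for large $p$.

It remains to compute $\kappa$. Put $x=\pi/2N$. Up to a translation in $\psi$, the width $\mathfrak w(\psi)$ of $\D$ is the function of period $2x$ equal to $2N\cos x\cos\psi$ on $[-x,x]$. Its Fourier series is
$$\frac{2N\sin x\cos x}x\sum_{k\in\mathbb Z}\frac{(-1)^ke^{2iNk\psi}}{1-4N^2k^2}.$$
We have $\kappa(w)=\pi^{-2}\int_0^\pi\sin\psi\;\mathfrak w(\psi)\,d\psi$ and $\int_0^\pi e^{2iNk\psi}\sin\psi\,d\psi=2/(1-4N^2k^2)$. The maximum over $w$ is attained when all the terms of the resulting series are positive. By Parseval's formula,
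$$\kappa=\frac{4N\sin x\cos x}{\pi^2x}\sum_{k\in\mathbb Z}\frac1{(1-4N^2k^2)^2}
=\frac{4N\sin x\cos x}{\pi^2x}\Big(\frac x2\cot x+\frac{x^2}{2\sin^2x}\Big).$$
This is the value in Corollary \ref{CorSL}. \qed

\end{document}
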